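# THE EXACT RANGE OF CONCAVITY FOR SELECTION CONSISTENCY OF THE MC+

Claude

*Autonomous unpublished manuscript*

The MC+ follows a path of critical points of a concave penalized least squares loss, starting from the origin. Its selection consistency is known when the regularization parameter $\gamma$ is large enough to make the loss convex in sparse directions. We determine the exact condition. Let $d^o$ be the size of the true model and $t\ge2$, and suppose the Gram matrices of all sets of $td^o$ design vectors have eigenvalues in $[c_*,c^*]$. We prove that the MC+ is selection consistent at the universal penalty level, for signals of the optimal order, if
$$t>\frac{(c_*+c^*)^2}{4c_*c^*}\qquad\text{and}\qquad \gamma>\frac{1/c_*-1/c^*}{2\sqrt{t-1}}.$$
If either inequality is strictly reversed, there are designs on which the MC+ selects a wrong model at every penalty level while the signal-to-noise ratio tends to infinity. Thus sparse convexity is unnecessary, but no nontrivial restricted isometry condition suffices for all $\gamma$.

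## 1. Introduction.

Concave penalties are used in variable selection to remove the bias of the LASSO [Fan and Li (2001)], and with it the need for the irrepresentable condition [Zhao and Yu (2006)]. The penalized loss may then have many local minimizers, so the theory has to address the one that is computed. We work in the linear model
$$y=X\beta+\varepsilon,\qquad X=(x_1,\dots,x_p)\in\mathbb R^{n\times p},\qquad \varepsilon\sim N(0,\sigma^2I_n),\tag{1.1}$$
with $A^o=\{j:\beta_j\ne0\}$, $d^o=|A^o|\ge1$ and $\beta_*=\min_{j\in A^o}|\beta_j|$. Let $\Sigma=X'X/n$, with principal submatrices $\Sigma_A$. The sparse Riesz condition (SRC) of rank $d^*\le p$ is
$$0<c_*I\preceq\Sigma_A\preceq c^*I\qquad\text{for all }|A|\le d^*.\tag{1.2}$$

Zhang (2010) introduced the minimax concave penalty, whose concavity is $1/\gamma$, and the MC+ estimator, which is computed by the PLUS path algorithm. His Theorem 1 gives selection consistency at $\lambda_{\rm univ}=\sigma\sqrt{(2/n)\log p}$, for $\beta_*$ of the order $\lambda_{\rm univ}$, when
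$$d^*\ge(c^*/c_*+1/2)d^o\qquad\text{and}\qquad\gamma\ge c_*^{-1}\sqrt{4+c_*/c^*}.\tag{1.3}$$
For larger $\gamma$, his Theorem 5 allows $d^*/d^o>(c^*/c_*+1)/2$. In his simulations, however, selection kept improving as $\gamma$ decreased, well outside the range (1.3). This raises the question of whether a lower bound on $\gamma$ is needed at all.

Later work weakened the design condition but continued to bound the concavity by a restricted or sparse eigenvalue. Examples are the path-following theory of Wang, Liu and Zhang (2014) and the analysis of constrained stationary points by Loh and Wainwright (2017); see also Zhang and Zhang (2012). The closest result is that of Feng and Zhang (2019). It covers solutions connected to the origin under a restricted eigenvalue condition and needs no upper sparse eigenvalue, but $1/\gamma$ must not exceed the restricted eigenvalue. For $\gamma=1$, Olsson et al. (2017) proved uniqueness of sparse stationary points without sparse convexity, which leaves open whether the path stays sparse. Other procedures with oracle properties were studied by Fan, Xue and Zou (2014) and Ndaoud (2020).

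Sharp design conditions are known for the $\ell_1$ penalty. In terms of the restricted isometry constant $\delta$ of rank $td^o$, $t\ge4/3$, the threshold for recovery is $\delta<\sqrt{1-1/t}$ [Davies and Gribonval (2009), Cai and Zhang (2014) and, for the penalized form, R. Y. Zhang (2026)]. Liu and Barber (2020) found sharp conditions for iterative thresholding. Their lower bounds start the algorithm at a bad stationary point, whereas the MC+ always starts at the origin.

In this paper we find the boundary of the set of $(c_*,c^*,\gamma)$ for which the SRC implies selection consistency of the MC+, for every ratio $d^*/d^o\ge2$. It consists of the $\ell_1$ threshold and a critical value of $\gamma$, which can be far below $1/c_*$. Most of the work goes into showing that this critical value cannot be lowered.

## 2. Main results.

### 2.1. The MC+ path.

Let $g=g(b)=X'(y-Xb)/n$. A pair $(\lambda,b)$ with $\lambda>0$ is a *critical point* of the penalized loss
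$$\frac{\|y-Xb\|^2}{2n}+\sum_j\int_0^{|b_j|}(\lambda-x/\gamma)_+\,dx$$
if
$$g_j=\operatorname{sgn}(b_j)(\lambda-|b_j|/\gamma)_+\ \text{ for }b_j\neq0,\qquad |g_j|\le\lambda\ \text{ for }b_j=0.\tag{2.1}$$
The critical points include the *initial ray* $\{(\lambda,0):\lambda>\|X'y/n\|_\infty\}$. Take a continuous path of critical points that comes in along this ray and has $\lambda\to0$. The MC+ estimator $\hat\beta(\lambda)$ is the value of $b$ when the path first reaches level $\lambda$, and $\hat A(\lambda)$ is its support. Zhang (2010) proved that the path exists and is unique for almost all $(X,y)$. Our results hold for every such path.

### 2.2. Selection consistency.

Define
$$K_0=\frac{(c^*-c_*)^2}{4c_*c^*},\qquad K=\frac{K_0}{1\wedge(\gamma^2c_*c^*)}=\max\Big\{K_0,\Big(\frac{1/c_*-1/c^*}{2\gamma}\Big)^2\Big\}.\tag{2.2}$$
The two inequalities in the abstract together say that $t>1+K$. For $\gamma>1/c_*$, let also
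$$K'=\frac{(c^*-c_*)^2}{4(c^*-1/\gamma)(c_*-1/\gamma)}.$$
We consider two configurations, each with a constant $\Gamma$:
$$\gamma>0,\qquad d^*>(1+K)d^o,\qquad \Gamma=\frac{\max\{\gamma,1/(\gamma c_*^2)\}}{1-\sqrt{Kd^o/(d^*-d^o)}};\tag{2.3}$$
$$\gamma>1/c_*,\qquad d^*>(1+K')d^o,\qquad\Gamma=\gamma.\tag{2.4}$$
Let $\hat\beta^o$ be the oracle least squares estimator supported on $A^o$, and let $w^o$ be the largest diagonal element of $\Sigma_{A^o}^{-1}$.

**THEOREM 1.** *Suppose (1.1) and (1.2) hold with $\|x_j\|^2\le n$, together with (2.3) or (2.4). Let $0<\epsilon\le1$ and $\lambda_2\ge\lambda_1=\sigma\sqrt{(2/n)\log((p-d^o)/\epsilon)}$. If*
$$\beta_*\ge\sigma\sqrt{w^o(2/n)\log(d^o/\epsilon)}+\max\{\Gamma\lambda_1,(\gamma\vee c_*^{-1})\lambda_2\},\tag{2.5}$$
*then*
$$P\{\hat\beta(\lambda)=\hat\beta^o\text{ for all }\lambda\in[\lambda_1,\lambda_2],\ \operatorname{sgn}(\hat\beta^o)=\operatorname{sgn}(\beta)\}\ge1-3\epsilon/2.$$
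*Even for $\epsilon=1$, this probability tends to one as $d^o\wedge(p-d^o)\to\infty$.*

Since $w^o\le1/c_*$, the choice $\epsilon=1$, $\lambda_2=\lambda_{\rm univ}$ gives the following.

**COROLLARY 1.** *Fix $c_*,c^*,\gamma$ and $t>1+K$. There is a constant $C$ such that $P\{\hat A(\lambda_{\rm univ})=A^o\}\to1$ whenever $\|x_j\|^2\le n$, (1.2) holds with $d^*\ge td^o\to\infty$, and $\beta_*\ge C\lambda_{\rm univ}$.*

**REMARK 1.** Theorem 1 contains Theorem 1 of Zhang (2010). Indeed, $\gamma\ge2/c_*$ gives $K'\le(c^*/c_*-1)/2$, so (1.3) implies (2.4). Moreover, we may take $\lambda_2=\lambda_1$, while the earlier theorem needs $\lambda_2\ge(2+o(1))\sqrt{c^*}\lambda_1$ when $\log d^*=o(\log p)$.

**REMARK 2.** For $c_*=1-\delta$ and $c^*=1+\delta$, the condition $t>1+K$ reads
$$\delta<\sqrt{1-1/t},\qquad\gamma>\frac{\delta}{(1-\delta^2)\sqrt{t-1}}.$$
At rank $2d^o$ this allows every $\delta<1/\sqrt2$ when $\gamma\ge\sqrt2$, and every $\delta<(\sqrt5-1)/2$ when $\gamma=1$. Zhang (2010) obtained $\delta<1/2$ for large $\gamma$.

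**REMARK 3.** If $d^*=2d^o$ and $c_*,c^*,\gamma\to1$, then $\Gamma\to1$. With $\epsilon=1$ and $\lambda_2=\lambda_1$, (2.5) becomes
$$\sqrt n\,\beta_*/\sigma\ge(1+o(1))\big\{\sqrt{2\log d^o}+\sqrt{2\log(p-d^o)}\big\}.$$
This is the boundary for exact recovery in orthonormal designs [Butucea et al. (2018)].

### 2.3. Sharpness.

**THEOREM 2.** *Fix $0<c_*<c^*$, $\gamma>0$ and $t$ with $2\le t<1+K$. There is a sequence of models (1.1) satisfying (1.2) with $d^*\ge td^o\to\infty$ and $\beta_*/\lambda_{\rm univ}\to\infty$, for which*
$$P\{\hat A(\lambda)=A^o\text{ for some }\lambda>0\}\to0.$$
*The design vectors have a common length, $\|x_j\|^2=wn$, with $w$ fixed. If $\gamma^2c_*c^*<1$, one may take $w=2c_*c^*/(c_*+c^*)$. If $\gamma^2c_*c^*\ge1$, the conclusion holds for $4/3\le t<1+K$.*

Dividing $X$ by $\sqrt w$ standardizes these designs. It replaces $(c_*,c^*,\gamma)$ by $(c_*/w,c^*/w,\gamma w)$ and $(\lambda,b)$ by $(\lambda/\sqrt w,\sqrt w\,b)$. It changes neither $K$ nor the selected models.

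Let $\delta'=\delta/(1+\delta)$, $c_*=1/(1+\delta')$ and $c^*=1/(1-\delta')$. For $\gamma<1/2$ and $\delta<1$ we then have $w=1$ and $K=(\delta'/\gamma)^2$, which yields the next statement.

**COROLLARY 2.** *Let $0<\delta<1$, $t\ge2$ and $\gamma<\delta/\{(1+\delta)\sqrt{t-1}\}$. The conclusion of Theorem 2 holds for designs with $\|x_j\|^2=n$ whose restricted isometry constant of rank $\lceil td^o\rceil$ is at most $\delta$.*

### 2.4. Organization of the paper.

Sections 3 and 4 state the deterministic results behind Theorems 1 and 2. Section 5 lists what remains open. Proofs are in the Appendix.

## 3. Selection for fixed data.

Put $\lambda^o=\|g(\hat\beta^o)\|_\infty$ and $B=\min_{j\in A^o}|\hat\beta^o_j|$. When $B>0$, the pair $(\lambda,\hat\beta^o)$ is a critical point exactly when $\lambda^o\le\lambda\le B/\gamma$.

**PROPOSITION 1.** *Suppose (1.2) holds with (2.3) or (2.4), and $B>\Gamma\lambda^o$. Then $\hat\beta(\lambda)=\hat\beta^o$ for all $\lambda^o<\lambda<B/(\gamma\vee c_*^{-1})$.*

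Under (2.4), therefore, the MC+ finds the oracle throughout the interior of the interval of levels at which the oracle is critical.

As in Zhang and Huang (2008) and Zhang (2010), we show that the model size cannot cross $d^*$ along the path. Related bounds for the LASSO appear in Foucart, Tadmor and Zhong (2023). We use the SRC in the form $(\Sigma_A-c_*I)(\Sigma_A-c^*I)\preceq0$, familiar from the proof of the Kantorovich inequality. This gives a sum over coordinates in which a false variable counts if either its coefficient or its gradient is large, so no convexity is needed.

## 4. The path in nearly orthonormal designs.

Let $0<\gamma<1$. After division by $\lambda$, (2.1) takes the form
$$g=\tau z-Wb,\qquad (b,g)\text{ satisfies (2.1) with }\lambda=1.\tag{4.1}$$
With $\theta_j=b_j+g_j$, each coordinate is in one of the following closed *states*, or in the mirror image of state 1 or 2:
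$$\begin{array}{ll}\text{state 0:}& b_j=0,\quad |\theta_j|\le1;\\ \text{state 1:}& b_j=\gamma(1-\theta_j)/(1-\gamma),\quad\gamma\le\theta_j\le1;\\ \text{state 2:}& b_j=\theta_j\ge\gamma.\end{array}\tag{4.2}$$
States 0 and 1 meet at $\theta_j=1$, and states 1 and 2 meet at $\theta_j=\gamma$. A nonzero $b_j$ always has $|\theta_j|\ge\gamma\vee|b_j|$. A *pattern* assigns a state to each coordinate.

If $W=I$ and $z=\gamma\mathbf 1$, the path stays at $b=0$ until $\tau=1/\gamma$, although the solution $b=\tau z$ exists from $\tau=1$ on. An arbitrarily small perturbation can lead the path to such a solution early.

**PROPOSITION 2.** *Let $0<\gamma<1$ and $0<\eta<1/2$. There are arbitrarily large $M$ with the following property. For every $\rho\in[0,M^{-1/2}]$ there exist $z\in\mathbb R^M$ and a symmetric $W$ with*
$$W_{jj}=1-\rho z_j^2,\qquad\|W-I\|\le\eta,\qquad\|z-\gamma\mathbf 1\|\le\eta\sqrt M,$$
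*such that every continuous path of solutions of (4.1) in $0\le\tau\le1+\eta$, running from $(0,0)$ to $\tau=1+\eta$, contains a point with $z'b\ge\gamma^2M/4$.*

Here $\|\cdot\|$ is the Euclidean or spectral norm. The parameter $\rho$ serves only to equalize the column lengths in Theorem 2.

The construction uses three groups of variables.

- A group $Z$ is driven into state 1, where its coefficients vary like $1-\tau$. This allows the next group to operate while $\tau$ stays close to 1.
- A chain $U$ is repeatedly filled and emptied.
- A much longer chain $T$ holds almost all the variables. Each round trip of $U$ moves one more member of $T$ to state 2.

The coupling between $U$ and $T$ must have a small norm but large partial row sums. We take it from the discrete Hilbert transform, following Menchoff's (1923) example for orthogonal series. Paths that retrace themselves were used for a different purpose by Mairal and Yu (2012).

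## 5. Discussion.

Theorems 1 and 2 leave only the boundary $t=1+K$ undecided when $t\ge2$. We do not determine the threshold in general for $t<2$. Even for $\ell_1$ recovery, the formula $\sqrt{1-1/t}$ is not sharp below $t=4/3$ [Cai and Zhang (2014)].

The common column length in Theorem 2 is chosen by the construction. Prescribing it separately from $c_*$ and $c^*$ might allow a weaker condition. We also do not claim that $\Gamma$ in (2.3) is optimal, and we give no bound on the number of PLUS steps.

Theorem 2 concerns worst case designs. It is consistent with the good behavior of small $\gamma$ observed for random designs.

## APPENDIX

We prove Proposition 1, Theorem 1, Theorem 2 and Proposition 2, in this order. The last proof uses two lemmas, which are stated before it and proved at the end.

**PROOF OF PROPOSITION 1.** Let $m=d^*-d^o$, $a=1\wedge(\gamma c_*)$ and $\xi=g(\hat\beta^o)$, so that $\xi_{A^o}=0$. Note that $(\gamma\vee c_*^{-1})/a=\max\{\gamma,1/(\gamma c_*^2)\}$. Hence every $\bar\lambda<B/(\gamma\vee c_*^{-1})$ close enough to this bound satisfies
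$$a\bar\lambda\big(1-\sqrt{Kd^o/m}\big)>\lambda^o\ \text{ under (2.3)},\qquad a\bar\lambda=\bar\lambda>\lambda^o\ \text{ under (2.4)}.\tag{A.1}$$
Fix such a $\bar\lambda$. Let $(\lambda,b)$ be critical with $\lambda\ge\bar\lambda$, and put $h=b-\hat\beta^o$. Since $g-\xi=-\Sigma h$, every $A\supseteq A^o\cup\operatorname{supp}(b)$ with $|A|\le d^*$ satisfies
$$\sum_{j\in A}q_j=h_A'(\Sigma_A-c_*I)(\Sigma_A-c^*I)h_A\le0,\tag{A.2}$$
where $q_j=(g_j-\xi_j+c_*h_j)(g_j-\xi_j+c^*h_j)$.

*False variables.* Let $E=\{j\notin A^o:b_j\ne0\text{ or }|g_j|=\lambda\}$. For $j\in E$, assume by symmetry that $b_j\ge0$ and $g_j=(\lambda-b_j/\gamma)_+$. The quantities $F_1=g_j+c_*b_j$ and $F_2=g_j+c^*b_j$ are positive and affine in $b_j$ on $[0,\gamma\lambda]$, and increasing afterwards. Thus $F_2\ge F_1\ge a\lambda$. By log-concavity, $F_1F_2$ is smallest at $b_j=0$ or $b_j=\gamma\lambda$. It follows that
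$$q_j\ge\lambda^2(1\wedge\gamma^2c_*c^*)\{1-\lambda^o/(a\lambda)\}^2>0.\tag{A.3}$$

*True variables.* For $\alpha,\alpha'>0$, minimizing over $x$ gives
$$(u+\alpha x)(u+\alpha'x)\ge-u^2(\alpha'-\alpha)^2/(4\alpha\alpha').\tag{A.4}$$
Hence $q_j\ge-K_0\lambda^2$ for $j\in A^o$.

Under (2.4) we also have $q_j\ge-K'(\lambda-\lambda^o)^2$. Indeed, $q_j<0$ forces $g_jh_j<0$ and $|g_j|>c_*|h_j|$. Then $|g_j|\le\lambda-|b_j|/\gamma$, so $u=|g_j|-|h_j|/\gamma$ satisfies $0<u\le\lambda-B/\gamma\le\lambda-\lambda^o$. Now apply (A.4) with $x=-|h_j|$, $\alpha=c_*-1/\gamma$ and $\alpha'=c^*-1/\gamma$.

These bounds have two consequences.

(a) *If $|\operatorname{supp}(b)\setminus A^o|\le m$, then $|E|<m$.* Otherwise we can choose $A$ in (A.2) with $A\setminus A^o\subseteq E$ of size exactly $m$. By (A.1), (A.3) and the bounds for true variables, the sum in (A.2) is then positive.

(b) *If $\lambda=\bar\lambda$ and $|E|<m$, then $b=\hat\beta^o$.* Take $j\in A^o$, say with $\hat\beta^o_j>0$. If $b_j\ge\gamma\lambda$, then $q_j=c_*c^*h_j^2$. If $b_j<\gamma\lambda$, then $h_j<0$ and
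$$g_j+c_*b_j\le\lambda(1\vee\gamma c_*)<c_*B,$$
so both factors of $q_j$ are negative. Thus on $A=A^o\cup E$ we have $q_j\ge0$, strictly if $h_j\ne0$. By (A.2), $h=0$.

Let $\mathcal G$ consist of the critical points with $\lambda\ge\bar\lambda$ and $|E|<m$, together with the segment $\{(\lambda,\hat\beta^o):\lambda^o<\lambda\le\bar\lambda\}$. By (a), $\mathcal G$ is closed in the set of critical points with $\lambda>\lambda^o$.

It is also open in that set. Under a small move, $E$ can only shrink, which handles points with $\lambda>\bar\lambda$. By (b), the remaining points of $\mathcal G$ lie on the segment. Near the segment, (2.1) forces $b_j=0$ off $A^o$ and $g_j=0$ on $A^o$, so $b=\hat\beta^o$.

The path starts in $\mathcal G$, so it stays there until it first reaches level $\lambda^o$. Let $\bar\lambda$ increase to its bound. □

**PROOF OF THEOREM 1.** Each $g_j(\hat\beta^o)$ is centered normal with variance at most $\sigma^2/n$. Each $\hat\beta^o_j-\beta_j$ is centered normal with variance at most $w^o\sigma^2/n$. By (2.5), outside an event of probability at most
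$$2(p-d^o)\Phi\big(-\sqrt{2\log((p-d^o)/\epsilon)}\big)+d^o\Phi\big(-\sqrt{2\log(d^o/\epsilon)}\big),$$
we have $\lambda^o<\lambda_1$ and
$$\operatorname{sgn}(\beta_j)\hat\beta^o_j>\max\{\Gamma\lambda_1,(\gamma\vee c_*^{-1})\lambda_2\}\qquad\text{for all }j\in A^o.$$
Apply Proposition 1 and the normal tail bound $\Phi(-x)\le e^{-x^2/2}\min\{1/2,1/(x\sqrt{2\pi})\}$. □

**PROOF OF THEOREM 2.** Choose $c_*<c_1<c_2<c^*$ close to $c_*$ and $c^*$. In each of two cases, after a change of scale, we construct the following for every $\lambda_0>0$ and arbitrarily large $s$.

The matrix $\Sigma\succeq0$ is indexed by $S\cup N$, with $|S|=s$. It has unit diagonal and $\Sigma_N\succ0$, and it satisfies (1.2) with $d^*=\lceil ts\rceil$. For $\beta=(\mathbf 1_S,0_N)$, $\tilde z=\Sigma\beta$ and $g=\tilde z-\Sigma b$, it has this property:

(P) *Along every path of critical points that starts on the initial ray and stays in $\{\lambda\ge\lambda_0\}$, we have $b_S=0$ and $\|g_S\|_\infty<\lambda$.*

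By (2.1), $b_S$ can leave zero only after $\|g_S\|_\infty$ reaches $\lambda$. It therefore suffices to check the inequality while $b_S=0$.

*Case 1: $\gamma^2c_*c^*\ge1$.* We adapt the example of Davies and Gribonval (2009) and Cai and Zhang (2014). Scale so that $c_2=1$. We may assume $K_1:=(1-c_1)^2/(4c_1)>t-1\ge1/3$, so that $\omega=2c_1/(1-c_1)\le1$. Let $|N|=\lceil s/\omega\rceil-1$ and $v=(\mathbf 1_S,-\omega\mathbf 1_N)$. For $|A|\le(1+K_1)s$,
$$\frac{\|v_A\|^2}{\|v\|^2}\le\frac{1+K_1\omega^2}{1+\omega}+O(1/s)=1-c_1+O(1/s).$$

Start with $I-vv'/\|v\|^2$. Add nonnegative multiples, of order $1/s$, of the centering projections on $S$ and on $N$, so as to obtain a unit diagonal. The resulting $\Sigma$ satisfies (1.2) for large $s$, and has $\Sigma_N\succ0$ and $\Sigma v=0$.

If $b_S=0$, the entries of $g_S$ are equal. Since $v'g=0$, we get $s\|g_S\|_\infty\le\omega|N|\lambda<s\lambda$. This proves (P).

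*Case 2: $\gamma^2c_*c^*<1$.* Choose $c_1,c_2$ with the same harmonic mean as $c_*,c^*$, and scale this mean to 1. Put
$$c=\frac{c_1+c_2}2=c_1c_2>1,\qquad\Delta=\frac{c_2-c_1}2,\qquad e=c-1=\frac{\Delta^2}c<\Delta.$$
We may assume $\gamma^2c<1$, so that $\gamma<1$, and $K_1:=\Delta^2/(\gamma c)^2>t-1\ge1$.

Fix $R>1\vee4/(\gamma^2\lambda_0)$, and then $\eta$ with $\eta R$ small. Apply Proposition 2 with $M=|N|$ large, $s=\lfloor M/R\rfloor$ and $\rho=c(1+\eta)^2/s$. With $u=c(1+\eta)z$, define
$$\Sigma_S=I+\frac{e}{s-1}(\mathbf 1\mathbf 1'-I),\qquad\Sigma_{N,S}=\frac{u\mathbf 1'}s,\qquad\Sigma_N=W+\frac{uu'}{cs}.$$
The diagonal is 1. Since $\Sigma_S\mathbf 1=c\mathbf 1$, the Schur complement of $\Sigma_S$ is $W$, so $\Sigma\succ0$.

In spectral norm, $\Sigma$ is within $O(\eta R+1/s)$ of
$$I+\frac1s\begin{pmatrix}e\mathbf 1\mathbf 1'&\gamma c\mathbf 1\mathbf 1'\\ \gamma c\mathbf 1\mathbf 1'&\gamma^2c\mathbf 1\mathbf 1'\end{pmatrix}.$$
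Restrict this matrix to $xs$ indices of $S$ and $K_1ys$ indices of $N$, where $x\le1$ and $x+K_1y\le1+K_1$. Its eigenvalues are among $1$ and $1+\mu_\pm$, where $\mu_-\le0\le\mu_+$ are the roots of
$$Q(\mu)=\mu^2-e(x+y)\mu-(\Delta^2-e^2)xy.$$
Since $K_1\ge1$, we have $x+y\le2$. Hence $xy\le1$ and $x+y\ge2xy$, and
$$Q(e+\Delta)\ge(\Delta^2-e^2)(1-xy)\ge0,\qquad Q(e-\Delta)\ge(\Delta-e)^2(1-xy)\ge0.$$
The eigenvalues therefore lie in $[c-\Delta,c+\Delta]=[c_1,c_2]$. So $\Sigma$ satisfies (1.2) for small $\eta R$ and large $s$.

While $b_S=0$, we have
$$g_S=c\ell\mathbf 1,\qquad g_N=\ell u-Wb_N,\qquad\text{where }\ell=1-u'b_N/(cs).$$
Thus $\tilde b=b_N/\lambda$ solves (4.1) with $\tau=c(1+\eta)\ell/\lambda$. We cannot have $\tau=0$: it would give $\tilde b'W\tilde b\le0$, hence $b_N=0$ and $\ell=1$. So $\tau>0$, and $\|g_S\|_\infty=\lambda$ means $\tau=1+\eta$.

By Proposition 2, before reaching $\tau=1+\eta$ the path contains a point with
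$$\frac1\lambda=\frac\ell\lambda+\frac{(1+\eta)z'\tilde b}s\ge\frac{\gamma^2R}4>\frac1{\lambda_0}.$$
This proves (P).

*Stability.* We show that the conclusion $b_S=0$ in (P) survives a small change of $\tilde z$. A critical point with $b_S=0$ has $b'\Sigma b\le\tilde z'b$, so $b$ and $g$ are bounded, locally uniformly in $\tilde z$. Hence there is a $\Lambda$ such that all these points with $\lambda\ge\Lambda$ lie on the initial ray.

For $\tilde z=\Sigma\beta$, the critical points in the slab $\lambda_0\le\lambda\le\Lambda$ form a finite union of closed polyhedra. By (P), the component of $(\Lambda,0)$ is compact. It therefore has a bounded neighborhood $\mathcal O$ in the slab with two properties: the relative boundary of $\mathcal O$ contains no critical point, and $|g_j|+|b_j|/\gamma<\lambda$ on $\overline{\mathcal O}$ for $j\in S$.

By compactness, both properties persist for nearby $\tilde z$. The first confines the path to $\mathcal O$ and the initial ray, and the second forces $b_S=0$.

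*Noise.* Take $n=p\to\infty$ and a design with Gram matrix $\operatorname{diag}(\Sigma,I)$, giving the added variables zero coefficients. Choose $\sigma$ so that $\lambda_{\rm univ}=2\lambda_0$.

On $S\cup N$, $X'\varepsilon/n=O_P((\log p)^{-1/2})$, and the equations (2.1) for these coordinates do not involve the others. So with probability tending to one, $\hat A(\lambda)\cap A^o=\varnothing$ for all $\lambda\ge\lambda_0$.

Also with probability tending to one, some added variable has $|x_j'\varepsilon/n|>\lambda_0$. It then belongs to $\hat A(\lambda)$ for every $\lambda<\lambda_0$.

Finally, $\beta_*/\lambda_{\rm univ}=1/(2\lambda_0)$. A diagonal sequence with $\lambda_0\to0$ and $s\to\infty$ completes the proof. □

We now state the two lemmas. For a matrix, $\|\cdot\|_\infty$ denotes the largest $\ell_1$ norm of a row.

**LEMMA 1.** *Let $0<\gamma<1$, $0\le\rho\le1/10$, $d=1-\rho$, $q\ge1$ and $\epsilon'>0$. There is a system (4.1) of dimension $2q+1$, with $W$ symmetric and*
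$$W_{jj}=1-\rho z_j^2,\qquad\|z-\mathbf 1\|_\infty\le\epsilon',\qquad\|W-dI\|\le\epsilon',$$
*that has a segment $\mathcal S$ of solutions with the following properties.*

(i) *The values of $\tau$ at its lower and upper ends are within $\epsilon'$ of $\gamma d$ and $1$, respectively.*

(ii) *On $\mathcal S$, one coordinate of $b$ lies in $[0,2]$, and all the others are within $\epsilon'$ of $\gamma(1-\tau)/(1-\gamma d)$.*

(iii) *Every continuous path of solutions from $(0,0)$ that stays in $\tau>-1/2$ and reaches $\tau>1+\epsilon'$ has a subpath in $\mathcal S$ running from the lower end to the upper end.*

**LEMMA 2.** *For even $L\ge4$ there is a matrix $D=(D_{la})$, $0\le l<L$, $1\le a\le2L$, with the following properties, where $C$ is an absolute constant.*

(i) *$D'\mathbf 1=0$, $\|D\|_\infty\vee\|D'\|_\infty\le5$ and $\|D\|^2\le\|D'D\|_\infty\le C/\log L$.*

(ii) *The partial sums $\sum_{a\le x}D_{la}$ lie in $[-C/\log L,1]$, and equal $1$ at $x=L+l$.*

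**PROOF OF PROPOSITION 2.** We choose, in this order, small positive numbers $\epsilon_0,\epsilon_1,\epsilon_2$ and large integers $R_1,R_2,L,k$, with $\epsilon_0<(1-\gamma)/4$ and $L$ even. Each is sufficiently small or large in terms of $\gamma$, $\eta$ and its predecessors. Constants in $O(\cdot)$ depend only on $\gamma$ and $\epsilon_0$. Put
$$\tau_v=1-\epsilon_0(3-v),\qquad\zeta=\gamma/\tau_{\gamma/2},\qquad\gamma_1=\zeta\tau_1,$$
$$\alpha=\Big(\frac1{\epsilon_0}-3\Big)\frac{1-\gamma}\gamma,\qquad\chi=1-\gamma_1-\frac{\epsilon_1(\gamma+\gamma_1)}2.$$
Then $\zeta\tau_0<\gamma<\gamma_1<\zeta<1$ and $0<\chi<1$.

*Step 1: the system.* The coordinates form three groups, of sizes
$$|U|=2Lk^2,\qquad|Z|=R_1|U|+1,\qquad|T|=R_2|U|.$$
Their total is $M$, so $\rho\le1/k$. Take $(W_Z,z_Z)$ from Lemma 1 with $\epsilon'=1/k$.

The groups $U$ and $T$ are ordered chains. Cut $U$ into $2L$ consecutive blocks of size $k^2$, and let $a(j)$ be the block of $j$. Cut $T$ into consecutive runs of length $k$, and assign the runs cyclically to classes $0,\dots,L-1$. Let $l(i)$ be the class of $i$. Each class has $2R_2k^2$ members. Set
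$$V_{ij}=\chi k^{-2}D_{l(i),a(j)},\qquad i\in T,\ j\in U.$$
By Lemma 2, $\|V\|=\chi\sqrt{2R_2}\,\|D\|\le R_2^{-1/2}$.

We define $(W,z)$ by writing out $g=\tau z-Wb$:
$$g_Z=\tau'z_Z-W_Zb_Z,\qquad\tau'=\tau-\alpha|Z|^{-1}\mathbf 1'b_U;\tag{A.5}$$
$$\theta_j=v+\epsilon_2(b_{j-1}+b_{j+1})+(V'b_T)_j+\rho z_j^2b_j,\qquad j\in U;\tag{A.6}$$
$$\theta_i=\zeta\tau+\epsilon_1(b_{i-1}+b_{i+1})+(Vb_U)_i+\rho z_i^2b_i,\qquad i\in T.\tag{A.7}$$
Here $v=3\tau-\alpha|Z|^{-1}z_Z'b_Z$. In each chain, the missing predecessor of the first coordinate is read as $\tau$, and the missing successor of the last as $0$. Thus $z=3$ on $U$ and $z=\zeta$ on $T$, except that the first entries are increased by $\epsilon_2$ and $\epsilon_1$.

The matrix $W$ is symmetric with the required diagonal, and
$$\|W-I\|=O(\epsilon_1),\qquad\|z-\gamma\mathbf 1\|^2/M\le(\zeta-\gamma)^2+O(R_1/R_2).$$
These give the stated norm bounds, since $\zeta\to\gamma$ as $\epsilon_0\to0$.

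*Step 2: a subpath.* Consider a path as in the proposition. Since $|b_j|\le|\theta_j|$, equations (A.5)–(A.7) give
$$\|b_Z\|=O\big(|Z|^{1/2}+R_1^{-1/2}\|b_U\|\big),\qquad\|b_T\|=O\big(|T|^{1/2}+R_2^{-1/2}\|b_U\|\big),$$
$$\|b_U\|=O\big(|U|^{1/2}+R_1^{-1/2}\|b_Z\|+R_2^{-1/2}\|b_T\|\big).$$
Hence $\|b_U\|=O(|U|^{1/2})$ and $\tau'=\tau+O(1/R_1)$.

By Lemma 1(iii), $(\tau',b_Z)$ traverses $\mathcal S$. During this traversal, Lemma 1(ii) gives $v=3-(1-\tau)/\epsilon_0+O(1/R_1)$, so
$$\tau=\tau_v+O(\epsilon_2).\tag{A.8}$$
Also, $v$ passes from a negative value to a value above 2. We restrict attention to a subpath on which $v$ runs from 0 to 2 within $[0,2]$. On it, $\gamma<\tau<1$.

At the initial point of this subpath, (A.6) and (A.7) read $\theta=f+Gb$ on $U\cup T$, where $\|f\|_\infty\le\zeta\tau_0+O(\epsilon_1)$ and $\|G\|=O(\epsilon_1)$. If $b_j\ne0$, then $|\theta_j|\ge\gamma\vee|b_j|$, so
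$$|(Gb)_j|\ge(1-\|f\|_\infty/\gamma)|b_j|.$$
Since $\zeta\tau_0<\gamma$ and $\epsilon_1$ is small, summing squares gives $b_U=0$ and $b_T=0$ there.

*Step 3: admissible patterns.* A chain has *front* $j$ if all earlier coordinates are in state 2, all later ones are in state 0, and $j$ is in state 0 or 1. For $i\in T$, let $J(i)=(L+l(i))k^2+1$, a position in $U$.

Call a pattern on $U\cup T$ *admissible* if $T$ has a front $i_0$ and $U$ has a front $j_0\le J(i_0)$, with $j_0$ in state 0 when $j_0=J(i_0)$. The initial point has an admissible pattern. We now examine any point of the subpath that has one.

Let $\bar b_U$ be the vector of block means, $\bar b_T$ the vector of class means, and $H=1+\|b_U\|_\infty$. Then
$$(Vb_U)_i=\chi(D\bar b_U)_{l(i)},\qquad(V'b_T)_j=2R_2\chi(D'\bar b_T)_{a(j)},$$
and (A.7) gives $\|b_T\|_\infty=O(H)$.

Sum (A.7) over the $i<i_0$ in one class, where $\theta_i=b_i$. There are $(i_0-1)/L+O(k)$ such indices, forming at most $2R_2k$ intervals. Therefore, coordinatewise,
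$$(1-2\epsilon_1)\bar b_T=\frac{i_0-1}{|T|}\big(\zeta\tau\mathbf 1+\chi D\bar b_U\big)+O(H/k).$$
By Lemma 2(i),
$$\|V'b_T\|_\infty=O\big(R_2H(1/\log L+1/k)\big)\le\epsilon_2^2H.$$
Now (A.6) gives $H=O(1)$ and
$$\theta_j=v+\epsilon_2(b_{j-1}+b_{j+1})+O(\epsilon_2^2),\qquad j\in U.\tag{A.9}$$
Since $\theta_{j_0}\le1$,
$$v\le1+O(\epsilon_2).\tag{A.10}$$
Also $b_j=v+O(\epsilon_2)$ for $j<j_0$. So $(D\bar b_U)_l$ is, up to $O(\epsilon_2)$, $v$ times a convex combination of two partial sums of row $l$. By Lemma 2(ii),
$$-O(\epsilon_2)\le(Vb_U)_i\le\chi+O(\epsilon_2).\tag{A.11}$$

*Step 4: possible changes of state.* We determine which coordinates can lie in two states at such a point. By (A.7), (A.9) and (A.11), $\theta\ge-O(\epsilon_2)$ on $U\cup T$, so the mirror states do not occur.

(a) *No $j>j_0$ in $U$ has $\theta_j=1$.* Otherwise (A.9) gives $\theta_{j_0}=1+O(\epsilon_2)$, hence $b_{j_0}=O(\epsilon_2)$. Since $b_{j_0-1}\ge\gamma$, we get
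$$\theta_{j_0}-\theta_j\ge\epsilon_2\gamma-O(\epsilon_2^2)>0,$$
contradicting $\theta_{j_0}\le1$.

(b) *Among the coordinates of $U$ in state 1 or 2, only the last, say $r$, can have $\theta=\gamma$.* If $\theta_j=\gamma$ with $j<r$, then (A.9) makes $b_1,\dots,b_r$ equal to $\gamma+O(\epsilon_2)$. Hence
$$\theta_r-\theta_j=\epsilon_2(b_{r-1}-b_{j-1}-b_{j+1})+O(\epsilon_2^2)\le-\epsilon_2\gamma+O(\epsilon_2^2)<0,$$
contradicting $\theta_r\ge\gamma$. By (A.9), the values $\theta=\gamma$ and $\theta=1$ also cannot both occur in $U$.

(c) *No $i>i_0$ in $T$ has $\theta_i=1$.* Here $b_{i-1}\le\gamma$ and $b_{i+1}=0$. By (A.8), (A.10) and (A.11),
$$\theta_i\le\gamma_1+\chi+\epsilon_1\gamma+O(\epsilon_2)=1-\epsilon_1(\gamma_1-\gamma)/2+O(\epsilon_2)<1.$$

(d) *If $j_0=J(i_0)$, then $\theta_{j_0}<1$.* Otherwise $v=1+O(\epsilon_2)$, and Lemma 2(ii) gives $(Vb_U)_{i_0}=\chi+O(\epsilon_2)$. By (A.7), (A.8) and (A.11), $b_{i_0-1}\ge\gamma_1-O(\epsilon_2)$; this also holds for the first coordinate, since $\tau\ge\zeta\tau$. Thus
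$$\theta_{i_0}\ge\gamma_1+\chi+\epsilon_1\gamma_1-O(\epsilon_2)=1+\epsilon_1(\gamma_1-\gamma)/2-O(\epsilon_2)>1,$$
which is impossible in states 0 and 1.

(e) *If a coordinate of $T$ has $\theta_i=\gamma$, then all of $U$ is in the interior of state 0, and (b) holds for $T$.* Indeed, (A.7) and (A.11) give $\zeta\tau\le\gamma+O(\epsilon_2)$, so $v\le\gamma/2+O(\epsilon_2)$ by (A.8). By (A.9), $\theta_j<\gamma$ throughout $U$, so $b_U=0$. Equation (A.7) now has the form (A.9), with $(\zeta\tau,\epsilon_1)$ in place of $(v,\epsilon_2)$. The argument in (b) applies.

By (a), (b) and (d), any change of state in $U$ leaves the pattern admissible. By (c) and (e), a change in $T$ either switches the front between states 0 and 1, or moves the front by one place while $U$ is entirely in state 0. Thus every pattern of the point is admissible, unless the last coordinate of $T$ can pass to state 2. In that exceptional case, $b_i\ge\gamma$ for all $i\in T$.

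*Step 5: conclusion.* There are finitely many patterns, and each defines a closed set. If the exceptional case never occurred, the points with an admissible pattern would form a nonempty open and closed part of the subpath. They would then include its endpoint, where $v=2$, contradicting (A.10).

So at some point $b_i\ge\gamma$ throughout $T$. There $0<\tau<1$ and
$$\tau z'b=b'Wb+g'b\ge\gamma^2|T|/2\ge\gamma^2M/4.\qquad\square$$

**PROOF OF LEMMA 1.** Index the coordinates by $0,1,\dots,2q$, and put $\omega_r=3^{r-2q}/10$ for $0\le r<2q$. Let $C$ be the symmetric matrix whose nonzero entries above the diagonal are
$$C_{r,r+1}=\omega_r\quad(1\le r<2q),\qquad C_{0r}=-3\quad(r\text{ odd}).$$
Let
$$a_0=0,\qquad a_r=1+\frac{\omega_0r}{2q}\quad(r>0\text{ even}),\qquad a_r=-1+\omega_{r-1}+\omega_r\quad(r\text{ odd}).$$
For small $\epsilon>0$, take $z_j=1+\epsilon a_j$, $W_{jj}=1-\rho z_j^2$ and $W_{jk}=\epsilon dC_{jk}$ for $j\ne k$. In this proof $O(\cdot)$ refers to $\epsilon\to0$.

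Describe a pattern by $F\subseteq A$, with $F$ in state 2, $A\setminus F$ in state 1, and the rest in state 0. Put $\vartheta_j=g_j+W_{jj}b_j=\tau z_j-\epsilon d(Cb)_j$. Then
$$b_j=\vartheta_j/W_{jj}\ \text{ on }F,\qquad b_j=\gamma(1-\vartheta_j)/(1-\gamma W_{jj})\ \text{ on }A\setminus F.$$
For small $\epsilon$ these equations make each $\vartheta_j$ an affine function of $\tau$, with slope $1+O(\epsilon)$ and intercept $O(\epsilon)$.

In $\tau>-1/2$, the remaining constraints are $\vartheta_j\le1$ off $F$ and $\vartheta_j\ge\gamma W_{jj}$ on $A$. So when $A$ and the complement of $F$ are nonempty, the solutions with this pattern form a segment from $\tau=\gamma d+O(\epsilon)$ to $\tau=1+O(\epsilon)$.

Write $\psi_j(B)=a_j-\sum_{k\in B}C_{jk}$ for a set $B$. At the upper end,
$$\vartheta_j=\tau+\epsilon\psi_j(F)+O(\epsilon^2).$$
At the lower end,
$$\vartheta_j-\gamma W_{jj}=\tau-\gamma d+\epsilon\gamma d\{\psi_j(A)+2\rho a_j/d\}+O(\epsilon^2).$$
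Hence, if the extremizers below are unique and $\epsilon$ is small, exactly one constraint is tight at each end:

- At the upper end, the maximizer of $\psi_j(F)$ over $j\notin F$ enters or leaves $A$.
- At the lower end, the minimizer of $\psi_j(A)+2\rho a_j/d$ over $j\in A$ enters or leaves $F$.

Starting from $F=A=\varnothing$, these two moves alternate. First the even indices enter, in the order $2q,2q-2,\dots,0$. Each joins $A$ at an upper end and $F$ at the next lower end. This is because the even indices are not coupled to each other, and the odd scores are negative until $0$ joins $F$.

We claim that the next moves are made by $r=1,2,\dots,2q$ in turn, with odd $r$ joining $A$ and even $r$ leaving $F$.

Before an odd move $r$, $F$ consists of $0$ and the even indices above $r$. For odd $j$, the quantity $\psi_j(F)-2$ equals
$$\omega_{j-1}+\omega_j\quad(j<r),\qquad\omega_{r-1}\quad(j=r),\qquad0\quad(j>r).\tag{A.12}$$
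Even indices outside $F$ have scores below 2. Since $\omega_{r-1}>\omega_{r-2}+\omega_{r-3}$ for $r\ge3$, the index $r$ is the unique maximizer.

Before an even move $r$, $A$ consists of all even indices and the odd indices below $r$. For even $j>0$, the score is $(1+2\rho/d)a_j$ minus the quantity (A.12). The first term varies with $j$ by less than $2\omega_0$. The quantity (A.12) is largest at $j=r$, by a margin of at least $3\omega_0$. These scores are below $3/2$, while those of $0$ and of the odd members of $A$ exceed $3/2$. So $r$ is the unique minimizer, which proves the claim.

After the last move, $F=\{0\}$ and $A$ contains every index. Let $\mathcal S$ be the segment of this pattern. It satisfies (i) and (ii), and it is entered at its lower end.

The segments just listed form an arc. Only one constraint is tight at each junction, and none is tight in between. A path in $\tau>-1/2$ can therefore leave the arc only through the upper end of $\mathcal S$. This proves (iii). □

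**PROOF OF LEMMA 2.** Let $h=\sum_{r=1}^{L-1}1/\sin(\pi r/L)\ge(L/\pi)\log L$, and put
$$f_r=\frac1{h\sin(\pi r/L)},\qquad\varphi(x)=\sum_{r=1}^{L-1}f_re^{2\pi irx/L},\qquad\mu=\frac{2L}h\le\frac{2\pi}{\log L}.$$
On the integers, $\varphi$ is real, even and $L$-periodic, with mean zero and $|\varphi|\le\varphi(0)=1$. Also $f_r\le f_1\le\mu/4$. Since
$$\varphi(x)-\varphi(x-1)=-\frac2h\sum_{r=1}^{L-1}\sin\frac{\pi r(2x-1)}L=-\frac2h\cot\frac{\pi(2x-1)}{2L},$$
$\varphi$ decreases on $[0,L/2]$. Its minimum is $\sum_r(-1)^rf_r\ge-2f_1\ge-\mu/2$, because $f_r=f_{L-r}$ and $f_r$ decreases for $r\le L/2$. Its total variation over a period is at most 4.

Let $D=(D_1,D_2)$, where for $1\le a\le L$,
$$(D_1)_{la}=\varphi(l)/L,\qquad(D_2)_{la}=\varphi(a-l)-\varphi(a-1-l).$$
For $0\le x\le L$, the partial sums of row $l$ are $x\varphi(l)/L$ at position $x$ and $\varphi(x-l)$ at position $L+x$. This gives (ii). The columns sum to zero, and the bounds on the $\ell_1$ norms follow from the total variation.

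The matrix $D_2$ is circulant. Its eigenvalues on the nonconstant characters have modulus $2Lf_r\sin(\pi r/L)=\mu$. Thus $D_2'D_2=\mu^2(I-\mathbf 1\mathbf 1'/L)$.

Since $\varphi$ is a convex combination of these characters, $\|D_2'\varphi\|_\infty\le\mu$. So $\|D_2'D_1\|_\infty$ and $\|D_1'D_2\|_\infty$ are at most $\mu$. Finally, $\|D_1'D_1\|_\infty=\sum_rf_r^2\le\mu/4$. Hence $\|D'D\|_\infty\le C/\log L$. □
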